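\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Syl}{\mathrm{Syl}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\ov}{\overline}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

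\title[Identifying $\PSU_6(2)$ and its automorphism groups]{A short proof of the $3$-local identification of $\PSU_6(2)$ and its automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parker and Stroth recognized the four groups with socle $\PSU_6(2)$ from the centralizer of an element of order $3$. We give a shorter proof of their theorem, in which $\PSU_6(2)$ is constructed as a subgroup before any involution centralizer is examined.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a new proof of the $3$-local identification of the groups with socle $\PSU_6(2)$, which is due to Parker and Stroth \cite{PS}. Their theorem belongs to the project of classifying the groups with a large $p$-subgroup \cite{MSS}, where the embedding of $\PSU_4(3)$ in $\PSU_6(2)$ produces one of the exceptional configurations. It is also an ingredient in the identification of $\mathrm M(22)$ and ${}^2\mathrm E_6(2)$ in \cite{PSS}.

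The simple group was characterized by Parker \cite{Parker}, and the proof in \cite{PS} is a reduction to that result. Most of the effort goes into finding a subgroup of index $2$. For this the centralizer of an involution is built up from signalizers and determined with Goldschmidt's theorem on strongly closed abelian subgroups \cite{Goldschmidt}. One remaining case is then removed with Smith's characterization of $\mathrm{Co}_2$ \cite{Smith}. We know of no other proof; the later characterization of $\PSU_6(2)$ by Oliver \cite[Theorem 6.3]{Oliver} builds on the earlier ones. The following definition and theorem are those of \cite{PS}.

\begin{definition}
A group $X$ is \emph{similar to a $3$-centralizer in a group of type $\PSU_6(2)$ or $\F_4(2)$} if
\begin{enumerate}
\item $F^*(X)$ is an extraspecial group of order $3^5$ with centre $Z(X)$; and
\item $X/F^*(X)$ has a normal subgroup isomorphic to $\Q_8\times\Q_8$.
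\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Let $G$ be a finite group with a subgroup $Z$ of order $3$ such that $H=C_G(Z)$ is similar to a $3$-centralizer in a group of type $\PSU_6(2)$ or $\F_4(2)$. Assume that, with respect to $G$, the subgroup $Z$ is weakly closed in $F^*(H)$ and is not weakly closed in $H$. Then $G$ is isomorphic to $\PSU_6(2)$, $\PSU_6(2){:}2$, $\PSU_6(2){:}3$ or $\PSU_6(2){:}\Sym(3)$.
\end{theorem}

We first construct a subgroup $L\cong\PSU_6(2)$ from the $3$-local data, in all four cases at once. Every later calculation with involutions can then be made with matrices. As a result we do not need the theorems of Parker, Goldschmidt or Smith, and the simple case is proved along with the others. Beyond textbook material and standard properties of small classical groups, we use three results, all of which are also used in \cite{PS}. They are the theorems of Hayden and Prince on the $3$-centralizer of $\PSp_4(3)$, and the theorem of Feit and Thompson on self-centralizing subgroups of order $3$.

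These results are stated in Section~2. In Sections~3 and~4 we find an elementary abelian $3$-subgroup $J$ on which $\Sym(6)$ acts. These two sections and Lemma~\ref{four} follow the route of \cite{PS}, which in turn draws on \cite{Parker,PR}, but we prove everything that we need. In Section~5 we attach an involution of $G$ to each isotropic vector of a unitary space and so obtain $L$. This is a recognition in the style of Phan \cite{Phan} and Bennett and Shpectorov \cite{BS}, and here the action of $\Sym(6)$ allows a direct proof. Section~6 compares fusion in $G$ and in $N=N_G(L)$, and Section~7 reduces to the case $N=L$ by transfer. The case which leads to $\mathrm{Co}_2$ in \cite{PS} is avoided by applying Prince's theorem to the centralizer of an outer involution of $N$. Two arguments with dihedral groups, in Sections~8 and~9, then show that $G=L$.

The plan of constructing the target group as a subgroup first is a familiar one, and is used for $\F_4(2)$ in \cite{F4}. The idea of showing that an extraspecial group of order $2^9$ is strongly closed is taken from \cite{PS}. Our dihedral arguments are modelled on those for strongly embedded subgroups \cite{Bender}.

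All groups are finite. We use the notation of \cite{Aschbacher}, and that of \cite{Atlas} for extensions. In an elementary abelian $3$-group, a \emph{point} is a subgroup of order $3$ and a \emph{hyperplane} is a subgroup of index $3$.

\section{Preliminaries}

\begin{theorem}[Hayden \cite{Hayden}, Prince {\cite[Theorem 2]{Prince}}]\label{HP}
Let $d$ be an element of order $3$ in a group $X$. Suppose that $C_X(d)$ is isomorphic to the centralizer $3^{1+2}_+{:}\SL_2(3)$ of a $3$-central element of $\PSp_4(3)\cong\SU_4(2)$. Suppose also that the elementary abelian subgroup of order $27$ in a Sylow $3$-subgroup of $C_X(d)$ normalizes no non-trivial $3'$-subgroup of $X$.
\begin{enumerate}
\item If $d$ is not conjugate to $d^{-1}$, then $X$ has a normal subgroup of index $3$ or $X\cong\SU_4(2)$.
\item If $d$ is conjugate to $d^{-1}$, then $\gen d$ is normal in $X$, or $X\cong\Aut(\SU_4(2))$, or $X\cong\Sp_6(2)$.
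\end{enumerate}
\end{theorem}

\begin{theorem}[Feit and Thompson \cite{FT}]\label{FT}
If $X$ has a self-centralizing subgroup of order $3$ and $O_{3'}(X)=1$, then $X$ is isomorphic to $\Alt(3)$, $\Sym(3)$, $\Alt(5)$ or $\PSL_3(2)$.
\end{theorem}

\begin{lemma}\label{generation}
Let $E\ne1$ be an elementary abelian $3$-group acting on a group $X$. Suppose that $X/O_{3'}(X)$ is trivial or has a self-centralizing subgroup of order $3$. Then $X$ is generated by the centralizers in $X$ of the hyperplanes of $E$.
\end{lemma}

\begin{proof}
For $O_{3'}(X)$ this is a standard property of coprime action. By Theorem~\ref{FT}, $9$ does not divide $|\Aut(X/O_{3'}(X))|$. So some hyperplane $E_0$ centralizes $X/O_{3'}(X)$, and then $X=O_{3'}(X)C_X(E_0)$.
\end{proof}

Let $V$ be a unitary space over $\GF(4)=\{0,1,\omega,\ov\omega\}$ with form $h$ and orthonormal basis $e_1,\dots,e_6$. The \emph{weight} of a vector is its number of non-zero coordinates, so the isotropic vectors are those of even weight. For $I\subseteq\{1,\dots,6\}$ put $V_I=\gen{e_i\mid i\in I}$ and $U_I=\SU(V_I)\le\SU(V)$.

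For the rest of this section let $L=\PSU(V)$ and $L\le N\le\Aut(L)=L{:}\Sym(3)$. We represent elements of $N$ by semilinear maps of $V$, and involutions by involutions. The following facts are standard; see \cite{AS,Atlas}.

\begin{itemize}
\item We have $|L|_3=3^6$. Every element of order $3$ in $L$ is conjugate to one of
\begin{gather*}
z=\diag(\omega,\omega,\omega,1,1,1),\qquad \rho=\diag(1,1,1,1,\omega,\ov\omega),\\
\theta=\diag(\omega,\omega,\ov\omega,\ov\omega,1,1).
\end{gather*}
\item The class of an involution $u\in L$ is determined by its \emph{rank} $\dim[V,u]$, which is $1$, $2$ or $3$. The involutions of rank $1$ are the $693$ transvections $\tau_v$, one for each isotropic $1$-space $\gen v$. Distinct transvections $\tau_v$ and $\tau_w$ commute if $h(v,w)=0$, and then $[V,\tau_v\tau_w]=\gen{v,w}$. Otherwise $\tau_v\tau_w$ is conjugate to $\rho$.
\item If $|N:L|$ is even, then $N\setminus L$ contains a semilinear involution $\sigma$ which fixes a hyperbolic pair in each of $V_{12}$, $V_{34}$ and $V_{56}$. We have $U_{12}U_{34}U_{56}\le C_L(\sigma)\cong\Sp_6(2)$. Every involution in $L\sigma$ is $L$-conjugate to $\sigma$ or to $\sigma t$, where $t$ is a transvection in $U_{12}$.
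\end{itemize}

\begin{lemma}\label{rank3}
An involution of rank $3$ centralizes a $3$-subgroup $P$ of $L$ such that all involutions in $C_N(P)$ lie in $L$ and have rank $3$.
\end{lemma}

\begin{proof}
Write $V$ as a tensor product of unitary spaces of dimensions $3$ and $2$. We may take the involution to be $1\otimes t$ with $t$ a transvection. Let $P$ be the image of $\widehat P=O_3(\SU_3(2))\otimes1$. An involution $u\in C_N(P)$ centralizes $\widehat P/\Phi(\widehat P)$, and hence $\widehat P$. Since $\widehat P$ contains the scalars, $u$ is linear and so lies in $L$. Also $[V,u]$ is a sum of faithful irreducible $\widehat P$-modules, and these have dimension $3$.
\end{proof}

Put $e=e_5+e_6$, $r=\tau_e$ and $V_0=V_{1234}$, and extend $e$ to a hyperbolic pair $e,f$ of $V_{56}$. Then $C_N(r)=\Sigma{:}\Lambda$, where $\Lambda$ is represented by the maps fixing $e$ and $f$, and $\Sigma$ consists of the maps
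\[
s:\quad e\mapsto e,\qquad w\mapsto w+h(w,v)e\ \ (w\in V_0),\qquad f\mapsto f+v+\mu e
\]
with $v\in V_0$ and $\mu+\ov\mu=h(v,v)$. The group $\Sigma\cong2^{1+8}_+$ is generated by its elements of order $4$, and $s^2=r^{h(v,v)}$. We identify $\Sigma/\gen r$ with $V_0$ by $s\mapsto v$. The group $\Lambda$ acts faithfully on $V_0$, and $\Lambda\cap L=\SU(V_0)$. If $3$ divides $|N:L|$, then $\Lambda\ge\GU(V_0)$.

\begin{lemma}\label{squares}
Let $u\in C_N(r)$.
\begin{enumerate}
\item If $u^2=r$, then $u$ centralizes an $L$-conjugate of $z$.
\item If $u\in L\setminus\gen r$ is an involution, then $u\in\Sigma$ if and only if both $u$ and $ur$ have rank $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $u\notin\gen r$ and $u^2\in\gen r$. Write $u=\lambda s$ with $\lambda\in\Lambda$ and with $s$ and $v$ as above. Then $\lambda^2=1$ and $\lambda$ fixes $v$.

Assume first that $\lambda\ne1$ and $v\in[V_0,\lambda]$. Then $\{u,ur\}$ is $\Sigma$-conjugate to $\{\lambda,\lambda r\}$, and $u$ is an involution. If $u\in L$, then either $\lambda$ has rank $1$ or $\lambda r$ has rank $3$.

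If $\lambda$ has rank $2$ or is not linear, then $C_{V_0}(\lambda)=[V_0,\lambda]$. So in the remaining cases either $\lambda=1$, or $\lambda=\tau_c$ with $v\in c^\perp\setminus\gen c$. If $v$ is isotropic, then $u$ is an involution, and $[V,u]$ is $\gen{e,v}$ or $\gen{e,v,c}$ respectively. If $v$ is not isotropic, then $u^2=r$, and $u$ commutes with the map which is trivial on $\gen{e,f,v}$ and is multiplication by $\omega$ on $\gen{e,f,v}^\perp$.
\end{proof}

\section{The structure of $M$}

From now on $G$, $Z$ and $H$ satisfy the hypothesis of Theorem~\ref{main}. Put $M=N_G(Z)$ and $Q=F^*(H)$, and let $S\in\Syl_3(H)$. Then $C_G(Q)=Z(Q)=Z=Z(S)$, and so $S\in\Syl_3(G)$. Choose $R\cong\Q_8\times\Q_8$ with $QR$ normal in $H$.

\begin{lemma}\label{M}
We have $Q=Q_1Q_2$ and $R=R_1\times R_2$, where $Q_i\cong3^{1+2}_+$, the group $R_i\cong\Q_8$ acts faithfully on $Q_i/Z$, and $[Q_1R_1,Q_2R_2]=1$. The group $M$ is soluble and permutes $\{Q_1R_1,Q_2R_2\}$. Moreover $N_H(Q_1)=RS$ and $M=RN_M(S)$.
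\end{lemma}

\begin{proof}
The action on $Q/Z$ embeds $H/Q$ in $\Sp_4(3)$. Some involution of $Z(R)$ has two non-zero eigenspaces $Q_1/Z$ and $Q_2/Z$, and these are non-degenerate and perpendicular. So $N_H(Q_1)/Q$ embeds in $\SL_2(3)\times\SL_2(3)$, with $R$ mapping onto the normal Sylow $2$-subgroup. This gives the two decompositions and $N_H(Q_1)=RS$. The group $Q_i$ has exponent $3$ because $R_i$ is transitive on $(Q_i/Z)^\#$.

Let $R\le T\in\Syl_2(H)$. As $|\Sp_4(3)|_2=2^7$, we have $Z(R)\le\Phi(T)\le R$, and so $Z(R)=\Omega_1(\Phi(T))$. By the Frattini argument $M$ normalizes $QZ(R)$. Hence $M$ permutes $\{Q_1,Q_2\}$, normalizes $RS$ and $QR$, and permutes the groups $Q_iR_i=C_{QR}(Q_{3-i})$. Finally $|M:RS|\le4$, and a second Frattini argument gives $M=RN_M(S)$.
\end{proof}

In particular $S/Q$ is elementary abelian of order at most $9$. Let $r_i$ be the involution in $R_i$. It is central in $RS$ modulo $Q$, and so normalizes $S$.

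Let $\ZZ$ be the set of $G$-conjugates of $Z$ in $S$. By hypothesis $|\ZZ|>1$. In the rest of this section $X=\gen x=Z^g$ is any member of $\ZZ\setminus\{Z\}$, and $Q_X=Q^g$. The only conjugate of $Z$ in $Q_X$ is $X$, and $C_G(X)/Q_X$ has abelian Sylow $3$-subgroups. Therefore
\begin{equation}\label{derived}
Z\not\le C_S(x)'.
\end{equation}

\begin{lemma}\label{diagonal}
The element $x$ acts non-trivially on both $Q_1/Z$ and $Q_2/Z$.
\end{lemma}

\begin{proof}
Suppose that $x$ centralizes $Q_1/Z$. As $x\notin Q$, the group $A_2$ defined by $A_2/Z=C_{Q_2/Z}(x)=[Q/Z,x]$ has order $9$. Now $A=C_Q(x)$ has index at most $3$ in $Q_1A_2$ and is abelian by \eqref{derived}. Hence $|A|=27$, $A_2\le A$ and $x^Q=xA_2$. On $Q_1$ the element $x$ acts as conjugation by some $q\in(A\cap Q_1)\setminus Z$. The commutator $[x,r_1]$ lies in $C_Q(Q_2)=Q_1$ and acts on $Q_1$ as $q^{-2}=q$ does. So $(xA_2)^{r_1}=xqA_2$.

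Thus every point of the elementary abelian group $AX$ outside the two hyperplanes $A$ and $\gen{xq^2}A_2$ is conjugate to $Z$. Since $X$ lies in neither hyperplane, each subgroup of order $9$ containing $X$ contains a second conjugate of $Z$. But $|AX|=81$ gives $|AX\cap Q_X|\ge9$, a contradiction.
\end{proof}

Now define $A_i$ by $A_i/Z=C_{Q_i/Z}(S)$, and put
\[
A=A_1A_2,\qquad J=C_S(A).
\]
By Lemma~\ref{diagonal}, $A$ is elementary abelian of order $27$, $C_Q(x)\le A$ and $x^Q\subseteq xA$. Also $J\cap Q=A$.

\begin{lemma}\label{coset}
Some element of $xA$ does not generate a conjugate of $Z$.
\end{lemma}

\begin{proof}
Suppose otherwise, and put $Y=C_A(x)X$. Then $|Y|\ge27$, and all points of $Y$ outside $C_A(x)$ are conjugate to $Z$. This forces $Y\cap Q_X=X$. So $Y$ maps onto a Sylow $3$-subgroup of $C_G(X)/Q_X$, and this has order $9$. Hence some $y\in Y\setminus X$ centralizes $Q_1^g/X$. But $yX$ contains an element of $xA$, and this contradicts Lemma~\ref{diagonal} applied in $C_G(X)$.
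\end{proof}

\begin{lemma}\label{J}
The group $J$ is elementary abelian of order $3^4$ or $3^5$, and $J=C_S(x)=C_G(A)$. We have $S=QJ$ and $|x^Q|=9$. Moreover $J$ is weakly closed in $S$, and $N_G(J)$ is transitive on $\ZZ$.
\end{lemma}

\begin{proof}
Lemma~\ref{coset} gives $|x^Q|<27$. So $C_Q(x)=A$, $|x^Q|=9$ and $x\in J$. Now $x^S\subseteq J\cap xQ=xA$, and in the same way $|x^S|=9$. As $[A,S]\le Z$, \eqref{derived} shows that $C_S(x)\le J$. Since $|S:J|\ge|Q:A|=9$, we get $J=C_S(x)$ and $S=QJ$. The central subgroup $AX$ of $J$ has index at most $3$, so $J$ is abelian.

A conjugate of $J$ in $S$ contains $|\ZZ|$ conjugates of $Z$. It therefore contains $X$ and lies in $C_S(x)=J$. So $J$ is weakly closed, $N_G(J)$ controls fusion in $J$, and $N_G(J)$ is transitive on $\ZZ$. If $\Phi(J)\neq1$, then $\Phi(J)$ contains $Z=Z(S)$ and hence $X$, whereas $\Phi(J)\le Q$. So $\Phi(J)=1$.

Finally, $C_G(A)$ lies in $H$ and centralizes the maximal isotropic subspace $A/Z$ of $Q/Z$. It is thus a $3$-group normalized by $S$, and so equals $J$.
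\end{proof}

\section{The normalizer of $J$}

Put $J_0=\gen{\ZZ}\le J$. We write $J$ additively when convenient.

\begin{lemma}\label{form}
We have $|\ZZ|=10$ and $|J_0|=3^4$. There is an $N_G(J)$-invariant quadratic form $\kappa$ of minus type on $J_0$ whose singular points are the members of $\ZZ$. Moreover $[J,r_i]=\gen{y_i}$ with $y_i\in A_i$ and $\kappa(y_i)=1$.
\end{lemma}

\begin{proof}
The orbits of $Q$ on $\ZZ\setminus\{Z\}$ have length $9$. By Lemma~\ref{diagonal} they map to at most two points of $J/A$, and by Lemma~\ref{coset} at most two orbits map to the same point. So $|\ZZ|\in\{10,19,28,37\}$. As $|\ZZ|$ divides $|\GL_5(3)|=2^{10}\cdot3^{10}\cdot5\cdot11^2\cdot13$, we have $|\ZZ|=10$. In particular $N_G(J)$ is $2$-transitive on $\ZZ$.

Choose $\gen x\in\ZZ\setminus\{Z\}$ fixed by $\gen{r_1,r_2}$. As $[J,r_i]\le A$, the element $r_i$ centralizes $x$, and $[J,r_i]=[A_i,r_i]$ has order $3$. Let $Z=\gen z$, and choose $q_i\in Q_i\setminus A_i$ inverted by $r_i$. Then $x^{q_i}=x+y_i+\epsilon_iz$, where $y_i$ generates $[J,r_i]$ and $\epsilon_i\in\GF(3)$. Conjugation by $r_i$ gives $x^{q_i^{-1}}=x-y_i+\epsilon_iz$. Comparing this with $x^{q_i^2}$ gives $[y_i,q_i]=-\epsilon_iz$, so $\epsilon_i\neq0$. The members of $\ZZ\setminus\{Z\}$ are therefore spanned by the vectors
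\[
x+\alpha y_1+\beta y_2+(\epsilon_1\alpha^2+\epsilon_2\beta^2)z\qquad(\alpha,\beta\in\GF(3)).
\]
Only two members of $\ZZ$ lie in $\gen{x,z}$, so by $2$-transitivity no subgroup of order $9$ contains three. Taking $\alpha=\beta$ shows that $\epsilon_1=\epsilon_2$, and we choose $z$ so that both are $1$. Then $\ZZ$ is the set of singular points of the form
\[
\kappa(\gamma x+\alpha y_1+\beta y_2+\delta z)=\alpha^2+\beta^2-\gamma\delta .
\]

A non-degenerate isotropic quadratic form is determined up to a scalar by its singular points (compare \cite[Lemma 2.10]{PR}). So $N_G(J)$ preserves $\kappa$ up to sign. The conjugates of $Q$ in $N_G(J)$ preserve $\kappa$, and they generate a subgroup which is transitive on $\ZZ$. The stabilizer $N_M(J)$ of $Z$ permutes $A_1$ and $A_2$, on which $\kappa$ takes just the values $0$ and $1$, so it also preserves $\kappa$. Hence $N_G(J)$ does.
\end{proof}

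We may now identify $J_0$ with the quadratic space
\[
\{(a_1,\dots,a_6)\in\GF(3)^6\mid \textstyle\sum a_i=0\}/\gen{(1,\dots,1)},\qquad \kappa=-\sum a_i^2,
\]
whose isometry group is $\GO_4^-(3)=\gen{-1}\times\Sym(6)$. The singular points correspond to the partitions of $\{1,\dots,6\}$ into two triples. The vectors with $\kappa=1$ are the $\rho_{ij}$, which have $1$ in position $i$, $-1$ in position $j$ and $0$ elsewhere. The reflection in $\rho_{ij}$ is the transposition $(i,j)$. We choose the labels so that
\[
Z=\gen{(1,1,1,0,0,0)},\qquad A_1=\gen{\rho_{12},\rho_{23}},\qquad A_2=\gen{\rho_{45},\rho_{56}},
\]
and so that $r_1$ induces $(1,2)$.

\begin{lemma}\label{S6}
The following hold.
\begin{enumerate}
\item $N_G(J)/J$ acts faithfully on $J_0$ as $\Sym(6)$ or $\gen{-1}\times\Sym(6)$.
\item Every hyperplane of $J$ or of $J_0$ contains a member of $\ZZ$. Every subgroup of order $9$ in $J_0$ contains a member of $\ZZ$ or is $\gen{\rho_{ij},\rho_{kl}}$ with $i,j,k,l$ distinct.
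\item $J$ normalizes no non-trivial $3'$-subgroup of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The action in (i) is faithful because $C_G(A)=J$. The ten conjugates of $S/J$ generate $\Alt(6)$, and $r_1$ induces a transposition. Part (ii) holds because a quadratic space of dimension $3$ has a singular point, and an anisotropic plane has an orthonormal basis.

Let $Y$ be a $3'$-subgroup normalized by $J$. Then $[C_Y(Z),A]\le Y\cap Q=1$, so $C_Y(Z)\le Y\cap J=1$. The same applies to every member of $\ZZ$. Hence $Y=1$ by (ii) and Lemma~\ref{generation}.
\end{proof}

\section{A subgroup isomorphic to $\PSU_6(2)$}

Let $N_G(J)$ act on $\{1,\dots,6\}$ through its projection to $\Sym(6)$. We attach subgroups $L_I$ of $G$ to subsets $I$ of size $2$, $3$ and $4$, in such a way that $L_I^g=L_{I^g}$ for $g\in N_G(J)$.

Let $L_{ij}$ be generated by the involutions in the coset of $J$ which induces $(i,j)$ on $J_0$. Thus $L_{12}=\gen{\rho_{12},r_1}\cong\Sym(3)$. Put $L_{123}=Q_1R_1$ and $L_{456}=Q_2R_2$. The stabilizer in $N_G(J)$ of the partition $123|456$ is $N_M(J)$, and by Lemma~\ref{M} it permutes $L_{123}$ and $L_{456}$ as it permutes $A_1$ and $A_2$. So conjugation defines $L_I$ for all triples $I$. For sets of size $2$ or $3$ we then have
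\begin{equation}\label{commute}
L_I\le L_{I'}\ \text{ if } I\subseteq I',\qquad [L_I,L_{I'}]=1\ \text{ if } I\cap I'=\emptyset .
\end{equation}
Note that $L_{123}=O^3(L_{123})$. If an automorphism $\alpha$ of $L_{123}$ centralizes $Q_1$, then $g\mapsto[g,\alpha]$ is a homomorphism into $C_{L_{123}}(Q_1)=Z$, and so is trivial. Thus, for every triple $I$,
\begin{equation}\label{rigid}
\text{only the identity automorphism of $L_I$ centralizes $O_3(L_I)$.}
\end{equation}

Choose involutions $s_i\in L_{i,i+1}$ for $1\le i\le5$. A product of two involutions of $L_{123}$ lies in $Q_1$, which has exponent $3$. With \eqref{commute}, this shows that the $s_i$ satisfy the Coxeter relations for $\Sym(6)$. Let $W$ be the group of monomial matrices in $\SU(V)$. We obtain a homomorphism $w\mapsto w^*$ from $W$ to $N_G(J)$ which sends the permutation matrix of $(i,i+1)$ to $s_i$, and $\diag(\omega^{a_1},\dots,\omega^{a_6})$ to $(a_1,\dots,a_6)\in J_0$. Its kernel consists of the scalars, and $U_{ij}^*=L_{ij}$. For a set $F$ of size $4$ put
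\[
W_F=W\cap U_F=\gen{U_{ij}\mid i,j\in F}\cong3^3{:}\Sym(4),\qquad B_F=C_J(W_F^*).
\]

\begin{lemma}\label{four}
The group $C_G(B_F)$ has a subgroup $B_F\times L_F$ of index at most $2$, where $L_F\cong\SU_4(2)$. Moreover $L_I\le L_F$ for each triple $I\subset F$.
\end{lemma}

\begin{proof}
We may take $F=\{1,2,3,4\}$. Put $B=B_F$, $C=C_G(B)$ and $\ov C=C/B$. As $W_F^*$ acts on $J$ as a group generated by three reflections, $|J:B|\le27$. Also $B\cap J_0=\gen{\rho_{56}}$, and so $J=B\times\gen{\rho_{12},\rho_{23},\rho_{34}}$. Since $Q_1=\gen{A_1,s_1s_2}\le W_F^*$, \eqref{rigid} gives $L_{123}\le C$.

An element of $H$ which centralizes $\rho_{56}$ normalizes $Q_2$, and so lies in $RS=L_{123}JL_{456}$. As $C_{L_{456}}(\rho_{56})=A_2\le J$, we get $C\cap H=L_{123}J$. Since $ZB\cap J_0=A_2$, the only conjugate of $Z$ in $ZB$ is $Z$. Therefore $Y=C_{\ov C}(\ov Z)$ equals $\ov{L_{123}J}$. It has order $648$, and $Y/\ov{Q_1}$ acts on $Q_1/Z$ as $\SL_2(3)$. Now $C_Y(\ov{r_1})$ is an extension of $\ov Z$ by $\SL_2(3)$ with elementary abelian Sylow $3$-subgroup $\ov{C_J(r_1)}$, so it splits by Gasch\"utz's theorem. Thus $Y$ is the semidirect product of $Q_1$ with the centralizer of an involution in $C_{\Aut(Q_1)}(Z)\cong3^2{:}\SL_2(3)$. This is the group in Theorem~\ref{HP}.

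The group $\ov{Q_1J}$ has centre $\ov Z$, and so is a Sylow $3$-subgroup of $\ov C$. It lies in $\ov{W_F^*}$, which is generated by involutions and does not normalize $\ov Z$. So $\ov C$ has no normal subgroup of index $3$, and $\ov Z$ is not normal in $\ov C$. As $B$ is central in $C$, Lemma~\ref{S6}(iii) shows that $\ov J$ normalizes no non-trivial $3'$-subgroup of $\ov C$. By Theorem~\ref{HP}, $\ov C\cong\SU_4(2)$, $\Aut(\SU_4(2))$ or $\Sp_6(2)$.

In the last case exactly three points of $\ov J$ are centralized by a subgroup $\Sp_4(2)$. The orbits of $W_F^*$ on the points of $\ov J$ have lengths $3$, $4$ and $6$, and the first is represented by $y=(1,1,-1,-1,0,0)$. So $C_G(B\gen y)$ is insoluble. This is impossible, because $y+\rho_{56}$ is singular and $H$ is soluble.

The Schur multiplier of $\SU_4(2)$ has order $2$, so the first assertion follows. Comparing orders of centralizers gives $Y\le\ov{L_F}$, and so $L_{123}\le O^3(B\times L_F)=L_F$. Conjugation by $W_F^*$ deals with the other triples.
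\end{proof}

\begin{lemma}\label{extend}
The map $*$ on $W_F$ extends uniquely to an isomorphism $U_F\to L_F$, which we also denote by $*$. It maps $U_I$ onto $L_I$ for each triple $I\subset F$. The extensions for $F$ and $F'$ agree on $U_{F\cap F'}$, and $(g^w)^*=(g^*)^{w^*}$ for $g\in U_F$ and $w\in W$.
\end{lemma}

\begin{proof}
The elementary abelian subgroups of order $27$ in $U_F$ are conjugate, and $W_F$ is the normalizer of one of them. So some isomorphism $U_F\to L_F$ maps $W_F$ onto $W_F^*$. For existence it is now enough to extend every automorphism of $W_F$ to $U_F$. The complements to $O_3(W_F)$ are conjugate, being the normalizers of the Sylow $2$-subgroups of $O_{3,2}(W_F)$. Also $\Sym(4)$ has no outer automorphisms and is absolutely irreducible on $O_3(W_F)$. So, up to inner automorphisms, the only non-trivial automorphism of $W_F$ inverts $O_3(W_F)$ and centralizes the permutation matrices. It is induced by the field automorphism.

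Let $I\subset F$ be a triple. Then $O_3(U_I)\le W_F$, and $U_I=O^3(C_{U_F}(Z(U_I)))$ has the same order as $L_I$. As $Z(U_I)^*=Z(L_I)$, any extension maps $U_I$ onto $L_I$. By \eqref{rigid} its restriction to $U_I$ is determined by the map on $W$. This proves agreement, since $U_{ij}\le W$ for pairs. It also proves uniqueness, since these $U_I$ generate $U_F$. The last formula follows from uniqueness.
\end{proof}

\begin{theorem}\label{L}
Let $L=\gen{L_F\mid |F|=4}$. Then $C_G(L)=1$, and the maps $*$ extend to an epimorphism $\SU(V)\to L$. In particular $L\cong\PSU_6(2)$.
\end{theorem}

\begin{proof}
The group $L$ contains $Q$ and does not normalize $Z=C_G(Q)$, so $C_G(L)=1$.

Let $\mathcal V$ be the set of non-zero isotropic vectors of $V$. For $v\in\mathcal V$ of weight at most $4$, put $t(v)=\tau_v^*$. By Lemma~\ref{extend} the equation
\begin{equation}\label{equivariant}
t(vg)=t(v)^{g^*}
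\end{equation}
holds when $g\in W$, and also when $v\in V_F$ and $g\in U_F$. We shall extend $t$ to $\mathcal V$ so that \eqref{equivariant} holds for all $v$, all $F$ and all $g\in U_F$.

Fix $F$, say $F=\{1,2,3,4\}$. Call $v\in\mathcal V$ \emph{reduced} if its projection to $V_F$ has weight at most $2$. Each $U_F$-orbit on $\mathcal V$ contains reduced vectors, and they form one $W_F$-orbit. We claim that if $v$ is reduced and $g\in U_F$ fixes $v$, then $g^*$ centralizes $t(v)$.

This is clear if $v\in V_F$, and it follows from \eqref{commute} if $v\in V_{56}$. Up to the stabilizer of $F$ in $W$, two cases remain. If $v=e_4+e_5$, then $g\in U_{123}$ and \eqref{commute} applies again. Suppose that $v=e_1+e_2+e_5+e_6$. For $k\ge3$ let $P_k\cong\Q_8$ be the stabilizer of $e_1+e_2$ in $U_{12k}$. The stabilizer of $e_1+e_2$ in $U_{12kl}$ is
\[
(P_k\circ P_l){:}U_{kl}=\gen{P_k,U_{kl}}.
\]
Both $g$ and $\tau_v$ fix $e_1+e_2$, so $g^*\in\gen{P_3^*,L_{34}}$ and $t(v)\in\gen{P_5^*,L_{56}}$. The groups $P_3^*$ and $P_5^*$ commute inside $L_{1235}$, and the other three pairs commute by \eqref{commute}. This proves the claim.

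By the claim, there is a function $t_F:\mathcal V\to L$ which agrees with $t$ on reduced vectors and satisfies \eqref{equivariant} for all $g\in U_F$. Let $F'$ be any set of size $4$. An element of $\mathcal V\cap V_{F'}$ can be moved by $U_{F\cap F'}$ to a reduced vector. Hence $t_F$ agrees with $t$ on all vectors of weight at most $4$. If $|F\cap F'|=3$, then $U_{F\cap F'}$ moves any vector of weight $6$ to one of weight $4$, and so $t_F=t_{F'}$. Thus all the functions $t_F$ coincide, and they give the required extension.

Let $\Gamma\le\SU(V)\times L$ be generated by the pairs $(g,g^*)$ with $g$ in some $U_F$. It projects onto both factors. If $(1,l)\in\Gamma$, then \eqref{equivariant} shows that $l$ centralizes every $t(v)$. These elements generate $L$, so $l=1$. Hence $\Gamma$ is the graph of an epimorphism.
\end{proof}

\section{Fusion in the normalizer of $L$}

Put $N=N_G(L)$. By Theorem~\ref{L} we may identify $L$ with $\PSU(V)$ and $N$ with a subgroup of $\Aut(L)$, and use the notation of Section~2. Thus $N$ is one of the four groups in Theorem~\ref{main}, and it remains to prove that $G=N$.

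By construction $N_G(J)\le N$ and $QR\le L$. As $N_G(S)\le N_G(J)$, Lemma~\ref{M} gives $M\le N$. The group $J_0$ is the diagonal subgroup of $L$, with $Z=\gen z$ and $\rho=\rho_{56}$. Also $J>J_0$ if and only if $3$ divides $|N:L|$.

Call a subgroup $Y$ of $N$ \emph{anchored} if $Y^g\le N$ with $g\in G$ implies $g\in N$. Equivalently, $N_G(Y)\le N$ and every $G$-conjugate of $Y$ in $N$ is an $N$-conjugate of $Y$. A subgroup of $N$ which contains an $N$-conjugate of an anchored subgroup is itself anchored.

\begin{lemma}\label{fusion}
If $Y\le N$ centralizes an anchored $3$-subgroup, then $N$ contains a Sylow $3$-subgroup of $C_G(Y)$. If in addition $Y^g\le N$ centralizes an anchored $3$-subgroup, then $g\in C_G(Y)N$.
\end{lemma}

\begin{proof}
Let $P\in\Syl_3(C_N(Y))$. Then $P$ is anchored, so $N_G(P)\le N$ and $P\in\Syl_3(C_G(Y))$. The same applies to $Y^g$. By Sylow's theorem $P^{cg}\le N$ for some $c\in C_G(Y)$, and then $cg\in N$.
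\end{proof}

\begin{lemma}\label{anchored}
The following hold.
\begin{enumerate}
\item $Z$ is anchored.
\item If $Y$ and $Y^g$ are $3$-subgroups of $N$, then $g\in C_G(Y)N$.
\item If $J=J_0$, then $\gen\rho$ and all subgroups of order $9$ in $J$ are anchored.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $M\le N$ and $N_G(J)$ is transitive on $\ZZ$. Every $3$-subgroup of $N$ centralizes an $N$-conjugate of $Z$, so Lemma~\ref{fusion} gives (ii). Suppose that $J=J_0$. Then $B_{1234}=\gen\rho$, so $C_G(\rho)$ normalizes the anchored subgroup $L_{1234}$ and lies in $N$. Now (iii) follows from (ii) and Lemma~\ref{S6}(ii).
\end{proof}

\begin{lemma}\label{involutions}
Let $u\in N$ be an involution which centralizes an anchored $3$-subgroup. If $u$ is $G$-conjugate to an involution $v\in L$, then $u\in L$ and $u$ has the same rank as $v$. In particular, involutions of $L$ of different ranks are not conjugate in $G$, and if $|N:L|$ is even, then $\sigma$ has no $G$-conjugate in $L$.
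\end{lemma}

\begin{proof}
The involutions $r_1$ and $r_1r_2$ have ranks $1$ and $2$ and centralize $Z$. So by Lemma~\ref{fusion} we may suppose that $v$ has rank $3$. Take $P\le C_L(v)$ as in Lemma~\ref{rank3}. By Lemma~\ref{fusion}, $C_N(u)$ contains a $G$-conjugate of $P$, and by Lemma~\ref{anchored}(ii) this is an $N$-conjugate. Hence $u$ lies in $L$ and has rank $3$. For the last assertion, note that $\sigma$ centralizes the singular vector $\rho_{12}+\rho_{34}+\rho_{56}$.
\end{proof}

Put $K=C_G(r)$ and $K_0=C_N(r)=\Sigma\Lambda$. By Lemma~\ref{fusion}, $K_0$ contains a Sylow $3$-subgroup of $K$.

\begin{lemma}\label{closed}
Suppose that $u\in K_0$ is $K$-conjugate to an element of $\Sigma$. If $u$ has order $4$ or lies in $L$, then $u\in\Sigma$. In particular, $\Sigma$ is weakly closed in $K_0$ with respect to $K$.
\end{lemma}

\begin{proof}
Let $u^k\in\Sigma$ with $k\in K$. If $u$ has order $4$, then $u^2=r$. By Lemmas~\ref{squares}(i) and~\ref{fusion}, $u^k=u^n$ for some $n\in N$. Then $n$ centralizes $r$ and so normalizes $\Sigma$. If $u$ is an involution of $L$, the result follows from Lemmas~\ref{squares}(ii) and~\ref{involutions}.
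\end{proof}

\section{Subgroups of index $2$ and $3$}

\begin{lemma}\label{odd1}
If $|N:L|=2$, then $N$ contains a Sylow $2$-subgroup of $G$.
\end{lemma}

\begin{proof}
Here $J=J_0$. Put $C=C_G(\sigma)/\gen\sigma$ and $C_0=C_N(\sigma)/\gen\sigma\cong\Sp_6(2)$. Regard $E=\gen{\rho_{12},\rho_{34},\rho_{56}}$ as a subgroup of $C_0$, and let $d=\rho_{12}+\rho_{34}+\rho_{56}$. As $\gen d$ is anchored, $C_C(d)=C_{C_0}(d)\cong\GU_3(2)$, which is the group in Theorem~\ref{HP}. Also $d$ is inverted in $C_0$.

By Lemmas~\ref{anchored}(iii) and~\ref{generation}, every $E$-invariant $3'$-subgroup of $C$ lies in $C_0$. In $\Sp_6(2)$, the group $E$ is self-centralizing and has index at most $2$ in the centralizer of each of its hyperplanes. So such a $3'$-subgroup is trivial. Theorem~\ref{HP}(ii) now gives $C=C_0$, that is, $C_G(\sigma)\le N$.

Every involution of $N\setminus L$ centralizes an $L$-conjugate of $\rho$. So $\sigma^G\cap N=\sigma^N$ by Lemmas~\ref{fusion} and~\ref{involutions}. Thus $\gen\sigma$ is anchored. A Sylow $2$-subgroup of $N$ is then anchored too, and so is a Sylow $2$-subgroup of $G$.
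\end{proof}

\begin{lemma}\label{hyperplanes}
If $J>J_0$, then $C_G(Y)\le N$ for each hyperplane $Y$ of $C_J(r)$.
\end{lemma}

\begin{proof}
Put $C=C_G(Y)$. We may suppose that $Y$ contains no member of $\ZZ$. As $|Y|=27$, Lemma~\ref{S6}(ii) shows that $J=YJ_0$, and that $Y\cap J_0=\gen{\rho_{ij},\rho_{kl}}$ with $\{i,j,k,l\}=\{1,2,3,4\}$. An element of $N_C(J)$ centralizes the subgroup $JL/L$ of order $3$ in $N/L\le\Sym(3)$, and so lies in $JL$. It therefore acts on $J_0$ as a permutation, which must fix $1,2,3$ and $4$. Hence $N_C(J)=J\gen r$ and $J\in\Syl_3(C)$.

By transfer, $C_1=O^3(C)$ has Sylow $3$-subgroup $[J,r]=\gen\rho$. By Burnside's theorem $C_{C_1}(\rho)$ has a normal $3$-complement, and this is trivial by Lemma~\ref{S6}(iii). So Lemma~\ref{generation} applies to the action of $J$ on $C_1$. All hyperplanes of $J$ are anchored by Lemma~\ref{S6}(ii), and thus $C=C_1J\le N$.
\end{proof}

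\begin{lemma}\label{odd2}
If $J>J_0$, then $N$ contains a Sylow $2$-subgroup of $G$.
\end{lemma}

\begin{proof}
Let $T\in\Syl_2(K_0)$. Then $T\in\Syl_2(N)$ and $Z(T)=\gen r$, so $N_G(T)\le N_K(\Sigma)$ by Lemma~\ref{closed}. It is enough to show that $N_K(\Sigma)\le N$.

The group $N_K(\Sigma)$ acts $\GF(2)$-linearly on $V_0=\Sigma/\gen r$ and preserves the quadratic form $v\mapsto h(v,v)$. Let $D$ be the kernel and $\Gamma$ the image, so that $\GU(V_0)\le\Gamma\le\GO_8^+(2)$. As $D\cap K_0=\Sigma$, the group $D$ is a $3'$-group. Hence $D\le N$ by Lemmas~\ref{generation} and~\ref{hyperplanes}.

For an anisotropic $2$-dimensional $\GF(2)$-subspace $\pi$ of $V_0$, let $\Gamma_\pi$ be the subgroup of order $3$ in $\GO_8^+(2)$ which centralizes $\pi^\perp$. If $\pi$ is a $\GF(4)$-subspace, then $\Gamma_\pi\le\GU(V_0)$. Any other $\pi$ has a $\GF(4)$-independent basis $v,w$ with $h(v,v)=h(w,w)=1$ and $h(v,w)=\omega$. By Witt's lemma these other subspaces form a single $\GU(V_0)$-orbit. So $\Gamma$ contains either all the $\Gamma_\pi$ or only those of the first kind.

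In the former case $\Gamma$ contains a non-trivial normal subgroup of $\GO_8^+(2)$, and so contains $\Omega_8^+(2)$. In particular it contains the map which applies the field automorphism to coordinates $1$ and $4$, since this is a product of two orthogonal transvections. As $D$ is a $3'$-group, $Z$ is then $G$-conjugate to $\gen{\diag(\ov\omega,\omega,\omega,1,1,1)}$. This subgroup lies in $N$ but not in $L$, contrary to Lemma~\ref{anchored}(i).

So the $\Gamma_\pi$ of the first kind generate a normal subgroup of $\Gamma$. Its preimage lies in $N$ and contains $Z$, and is therefore anchored. Thus $N_K(\Sigma)\le N$.
\end{proof}

\begin{proposition}\label{transfer}
If $N\neq L$, then $G$ has a normal subgroup of index $2$ or $3$.
\end{proposition}

\begin{proof}
If $|N:L|=3$, then Lemma~\ref{anchored}(ii) and the focal subgroup theorem give $S\cap G'\le S\cap L<S$. Otherwise $|N:L|$ is even. Let $\sigma\in T\in\Syl_2(N)$. By Lemmas~\ref{odd1} and~\ref{odd2}, $T\in\Syl_2(G)$. By Lemma~\ref{involutions}, $\sigma$ has no conjugate in the maximal subgroup $T\cap L$ of $T$. Thompson's transfer lemma gives a subgroup of index $2$.
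\end{proof}

\section{The structure of $K$}

In this section we assume that $N=L$. Then $K_0=\Sigma{:}\SU(V_0)$, and $E=C_J(r)$ is the diagonal subgroup of $\SU(V_0)$, of order $27$. All hyperplanes of $E$ are anchored by Lemma~\ref{anchored}(iii).

\begin{lemma}\label{index}
We have $N_K(\Sigma)=K_0$. If $\Sigma_1\ne\Sigma$ is a $K$-conjugate of $\Sigma$, then $|\Sigma:\Sigma\cap\Sigma_1|\ge4$.
\end{lemma}

\begin{proof}
By the Frattini argument, the normalizer of $Z\Sigma/\Sigma$ in $N_K(\Sigma)/\Sigma$ lies in $K_0/\Sigma\cong\SU_4(2)$. By Lemma~\ref{generation} so does every $E$-invariant $3'$-subgroup. Such a subgroup is then trivial, as in the proof of Lemma~\ref{odd1}. As $K_0/\Sigma$ is simple and contains a Sylow $3$-subgroup, there is no normal subgroup of index $3$. Theorem~\ref{HP}(i) gives $N_K(\Sigma)=K_0$.

Let $\Sigma_{12}$ be the preimage of $V_{12}$ in $\Sigma$, and put $C=C_K(\Sigma_{12}/\gen r)$. Then $E$ normalizes $C$, and $C\cap L=\Sigma U_{34}$. As $\gen{\rho_{34}}$ is anchored, $C_C(\rho_{34})=\Sigma_{12}\times\gen{\rho_{34}}$. Since $\Sigma_{12}\le O_{3'}(C)$, the image of $\gen{\rho_{34}}$ in $C/O_{3'}(C)$ is self-centralizing. Lemma~\ref{generation} gives $C\le K_0$.

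Suppose that $|\Sigma:\Sigma\cap\Sigma_1|=2$. A subgroup of index $2$ in $V_0$ contains a $3$-dimensional $\GF(4)$-subspace, and hence a non-degenerate $2$-dimensional one. After conjugating in $K_0$ we may assume that $\Sigma_{12}\le\Sigma_1$. Then $\Sigma_1\le C\le K_0$, contrary to Lemma~\ref{closed}.
\end{proof}

\begin{theorem}\label{K}
If $N=L$, then $K=K_0$.
\end{theorem}

\begin{proof}
Suppose not. By Lemma~\ref{index} we can choose a $K$-conjugate $\Sigma_1\neq\Sigma$, and we do so with $\Delta=\Sigma\cap\Sigma_1$ of largest possible order. Put $C=C_K(\Delta/\gen r)$. This group contains $\Sigma$ and $\Sigma_1$. By the choice of $\Delta$, an element of $C$ which conjugates some element of $\Sigma\setminus\Delta$ into $\Sigma$ normalizes $\Sigma$, and so lies in $K_0$.

Let $a\in\Sigma\setminus\Delta$ and $b\in\Sigma_1\setminus\Delta$. Their images in $C/\Delta$ are involutions. Suppose that $ab\Delta$ has even order, and let $w\Delta$ be the involution in $\gen{ab\Delta}$. Then $a^w\in a\Delta$, so $w\in K_0$. Also $aw$ is conjugate in $C$ to an element of $a\Delta$ or $b\Delta$. By Lemma~\ref{closed}, $aw\in\Sigma$, and so $w\in\Sigma$. By symmetry $w\in\Sigma_1$, which is absurd. Thus $ab\Delta$ has odd order, and $a\Delta$ is conjugate to $b\Delta$ in $C/\Delta$.

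As $a$ was arbitrary, $C\cap K_0$ is transitive on $(\Sigma/\Delta)^\#$. Let $Y$ be its image in $\SU(V_0)$, and put $D=\Delta/\gen r$. Then $Y$ centralizes $D$ and is transitive on the non-zero vectors of $V_0/D$, of which there are at least three by Lemma~\ref{index}. Hence $D=C_{V_0}(Y)$ is a $\GF(4)$-subspace, and $V_0=D+[V_0,Y]$. As $[V_0,Y]\le D^\perp$, we get $V_0=D\oplus D^\perp$, and $Y$ is transitive on the non-zero vectors of $D^\perp$. If $\dim D^\perp\ge2$, then $D^\perp$ has non-zero isotropic vectors as well as non-isotropic ones. If $\dim D^\perp=1$, then $Y=1$ because its elements have determinant $1$. Both cases are impossible.
\end{proof}

\section{Proof of Theorem~\ref{main}}

Let $G$ be a counterexample of minimal order, so that $G\ne N$. A normal subgroup $G_1$ of prime index in $G$ would contain $L$. Since $QR\le L$ and the members of $\ZZ$ are conjugate in $L$, the group $G_1$ would satisfy the hypothesis of the theorem. By minimality $L$ would be the socle of $G_1$, and so normal in $G$. Hence there is no such subgroup, and $N=L$ by Proposition~\ref{transfer}.

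By Theorem~\ref{K} and Lemma~\ref{involutions}, $\gen r$ is anchored. So each $G$-conjugate of $r$ lies in exactly one conjugate of $L$. It is a transvection of that conjugate, which contains its centralizer. Let $L_1\ne L$ be a conjugate of $L$, and let $\mathcal D$ and $\mathcal D_1$ be the sets of transvections of $L$ and $L_1$. Put
\[
Y=L\cap L_1=N_G(L)\cap N_G(L_1).
\]
Then $Y$ contains no anchored subgroup. We shall show that $Y$ is transitive on $\mathcal D$.

Fix $a\in\mathcal D$. Suppose that $b\in\mathcal D_1$ and that $ab$ has even order, and let $w$ be the involution in $\gen{ab}$. Then $w\in C_G(a)\cap C_G(b)\le Y$. Each of $aw$ and $bw$ is conjugate to $a$ or $b$, so $aw\in\mathcal D$ and $bw\in\mathcal D_1$. If $w'$ arises in the same way from $b'\in\mathcal D_1$, then $(aw)(aw')=ww'$ lies in $Y$. It is therefore not $L$-conjugate to $\rho$, and so $aw$ and $aw'$ commute. The centres of pairwise commuting transvections lie in a totally isotropic $3$-space, which has $21$ subspaces of dimension $1$. One of these belongs to $a$, so there are at most $20$ possibilities for $w$. Given $w=b\cdot bw$, the centre of $b$ lies in the $2$-dimensional commutator space of $w$ on the natural space for $L_1$. This leaves at most $5$ possibilities for $b$.

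Hence $ab$ has odd order for at least $693-100=593$ elements $b\in\mathcal D_1$. For each of them an involution $j_b\in\gen{a,b}$ interchanges $a$ and $b$, and so interchanges $L$ and $L_1$. Fix one such involution $j$. Then $j_bj$ lies in $Y$ and conjugates $a$ to $b^j$. So $|a^Y|\ge593$. As this holds for every $a\in\mathcal D$, the group $Y$ is transitive on $\mathcal D$.

Let $P\in\Syl_3(Y)$. Since $9$ divides $693$, every orbit of $P$ on $\mathcal D$ has length divisible by $9$. Choose $x\in Z(P)$ of order $3$. As $\gen x$ is not anchored, $x$ is $L$-conjugate to $\theta$. In particular $x$ fixes a member of $\mathcal D$, and so $|P|\ge27$. Since $\theta$ is not $3$-central, a Sylow $3$-subgroup of $C_L(x)$ containing $P$ has an $L$-conjugate of $J$ as a subgroup of index at most $3$. So $P$ meets this conjugate in a subgroup of order at least $9$, which is anchored by Lemma~\ref{anchored}(iii). This contradiction completes the proof. \qed

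\end{document}
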